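\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Criticality by completing a square]{Criticality of Schr\"odinger Forms by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeda and Uemura proved that, for a measure $\mu$ in their Hardy class, the Green potential $R\mu$ is a ground state of the Schr\"odinger form with potential $\mu/R\mu$. We derive this theorem from one identity, obtained by expanding two squares, which yields both the Hardy inequality and a null sequence. A lattice argument shows that closability is automatic, so that neither Feynman--Kac semigroups nor the Kato class are needed. We also give short proofs of their description of criticality and subcriticality by $h$-transforms and of their spectral criterion for subcriticality. The critical Hardy potential of the fractional Laplacian is treated as an example.
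\end{abstract}

\maketitle

\section{Introduction}

Let $(\cE,\cD(\cE))$ be an irreducible, transient, regular Dirichlet form on $L^2(E;m)$, where the metric space $E$ is locally compact and separable and the Radon measure $m$ has full support. Write $C_0(E)$ for the continuous functions of compact support and put $\cC=\cD(\cE)\cap C_0(E)$. A positive smooth Radon measure $\mu$ determines the Schr\"odinger form
\[
\cE^\mu(u,v)=\cE(u,v)-\int_E uv\,d\mu,\qquad u,v\in\cC .
\]
We abbreviate $\cE^\mu(u,u)$ to $\cE^\mu(u)$, and likewise for other forms. When $\cE^\mu$ is positive semi-definite, Takeda and Uemura \cite{TU} call it \emph{critical} if its extended space contains a strictly positive function of zero energy, a \emph{ground state}.

Suppose that the Hunt process of $\cE$ is strong Feller. Let $R(x,y)$ be its Green kernel and $R\mu(x)=\int_E R(x,y)\,d\mu(y)$. The class $\cK_H$ of \cite{TU} consists of the non-zero measures $\mu$ of local Kato class such that $R\mu$ is locally bounded and locally in $\cD(\cE)$, and
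\begin{equation}\label{cut}
\sup_n\iint_{K_n\times K_n^c}R(x,y)\,d\mu(x)\,d\mu(y)<\infty
\end{equation}
for some compact sets $K_n\uparrow E$. Their main theorem \cite[Theorem 5.4]{TU} states that, for $\mu\in\cK_H$ and $\nu=\mu/R\mu$, the form $\cE^\nu$ is critical with ground state $R\mu$. (Numbers refer to the arXiv version of February 2021.) In particular the Hardy inequality $\int_E u^2d\nu\le\cE(u)$, which goes back to Fitzsimmons \cite{Fi}, is optimal.

The proof in \cite{TU} obtains positivity from a ground state representation by energy measures. Closability comes from the Feynman--Kac semigroup, the results of Albeverio and Ma \cite{AM}, and a monotone convergence theorem for forms. The extended space is defined by means of Schmuland's theorem \cite{Sch}. One then bounds $\cE^\nu(R(1_{K_n}\mu))$, shows that $R\mu$ lies in the extended space and solves the weak equation, and concludes by density.

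In this paper we replace these steps by two lemmas. Put $h=R\mu$ and
\[
\cN(f)=\frac12\iint_{E\times E}(f(x)-f(y))^2R(x,y)\,d\mu(x)\,d\mu(y).
\]
Lemma \ref{square} is the identity
\[
\cE^\nu(u)+\int_E(u-fh)^2d\nu=\cE(u-R(f\mu))+\cN(f).
\]
Taking $f=u/h$ gives the Hardy inequality. Taking $u$ close to $R(f\mu)$ bounds $\cE^\nu(u)$ by $\cN(f)$, up to a small error. Since the integral in \eqref{cut} is exactly $\cN(1_{K_n})$, convex combinations of the $1_{K_n}$ produce a null sequence converging to $h$. Lemma \ref{closable} shows that every positive semi-definite Schr\"odinger form is closable and has a well-defined extended space. These two lemmas and the classical formula for the energy of a potential give the main theorem (Theorem \ref{main}). The Kato condition and the condition that $R\mu$ be locally in $\cD(\cE)$ turn out to be superfluous.

We now describe what is borrowed. Approximating $R\mu$ by averages of the potentials $R(1_{K_n}\mu)$ is the idea of \cite{TU}. The form $\cN$ is the remainder in Schur's test for the Green kernel; for Riesz kernels it appears in the ground state representation of Moroz and Van Schaftingen \cite{MV}. The use of lattice operations to pass from almost everywhere convergence to convergence of energies is in the spirit of \cite{Sch} and of Schmidt \cite{S}, where the form is assumed to be closed from the outset. Takeda \cite{T} has extended the construction of \cite{TU} to subcritical Schr\"odinger forms. Hardy weights built from Green potentials are studied on graphs by Hake, Keller and Pogorzelski \cite{HKP1,HKP2}, and for $p$-Schr\"odinger operators by Das, Keller and Pinchover \cite{DKP}.

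In Section 2 we prove closability, and then the characterization of criticality and subcriticality through $h$-transforms \cite[Theorem 2.12]{TU}. Section 3 contains the spectral criterion \cite[Theorem 3.7]{TU}. The main theorem is proved in Section 4, and of the preceding results its proof uses only Lemma \ref{closable}. In Section 5 we apply it to the symmetric $\alpha$-stable process. The Feynman--Kac representation in \cite[Section 4]{TU} is neither used nor reproved.

\section{Schr\"odinger forms and $h$-transforms}

Our reference for Dirichlet forms is \cite{FOT}. Let $\cD_e(\cE)$ be the extended Dirichlet space, in which $\cC$ is $\cE$-dense. Transience means that there is a bounded, integrable $g_0>0$ with
\begin{equation}\label{transient}
\int_E|u|g_0\,dm\le\cE(u)^{1/2},\qquad u\in\cD_e(\cE).
\end{equation}
A Dirichlet form is \emph{recurrent} if $1$ belongs to its extended space and has zero energy. We write $\cE_\alpha=\cE+\alpha(\cdot,\cdot)_m$, and similarly $\cE^\mu_\alpha$.

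For a smooth Radon measure $\mu$ and $u\in\cC$, the inequality $\cE(|u|)\le\cE(u)$ gives
\begin{equation}\label{lattice}
\cE^\mu(|u|)\le\cE^\mu(u),\qquad\text{equivalently}\qquad \cE^\mu(u^+,u^-)\le0 .
\end{equation}
In the rest of this section we assume that $\cE^\mu$ is positive semi-definite on $\cC$. Then \eqref{lattice} also gives $\cE^\mu(u^\pm)\le\cE^\mu(u)$.

\begin{lem}\label{closable}
If $\{u_n\}\subset\cC$ is $\cE^\mu$-Cauchy and $u_n\to0$ $m$-a.e., then $\cE^\mu(u_n)\to0$.
\end{lem}

\begin{proof}
Let $H$ be the Hilbert space obtained by completing $(\cC,\cE^\mu)$ modulo null vectors. It suffices to show that $u_n\to0$ weakly in $H$. For this we use only that $M=\sup_n\cE^\mu(u_n)$ is finite. Treating $u_n^+$ and $u_n^-$ separately, we may therefore assume $u_n\ge0$.

Fix $0\le v\in\cC$ and put $w_n=u_n\wedge v=v-(u_n-v)^-$. Then $\cE(w_n)\le\cE^\mu(w_n)+\int_E v^2d\mu$ is bounded, and $w_n\to0$ in $L^2(E;m)$ by dominated convergence. Hence $w_n\to0$ weakly in $(\cD(\cE),\cE_1)$. Since $0\le\cE^\mu\le\cE$, it follows that $\cE^\mu(w_n,v)\to0$. Applying \eqref{lattice} to $u_n-v$, we have $\cE^\mu(u_n-w_n,v-w_n)\le0$, and so
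\[
\cE^\mu(u_n,v)\le\cE^\mu(w_n,v)+\cE^\mu(w_n,u_n)-\cE^\mu(w_n)\le\cE^\mu(w_n,v)+M/4,
\]
where the last step is $\cE^\mu(w_n-u_n/2)\ge0$.

Thus every weak limit point $\xi\in H$ of $\{u_n\}$ satisfies $\cE^\mu(\xi,v)\le M/4$ for all $0\le v\in\cC$. Replacing $v$ by large multiples, we get $\cE^\mu(\xi,v)\le0$. Now take $v=u_n$ along the subsequence converging to $\xi$. This gives $\cE^\mu(\xi)\le0$, so $\xi=0$.
\end{proof}

Since $L^2$-convergence implies a.e.\ convergence along a subsequence, $(\cE^\mu,\cC)$ is closable. Let $(\cE^\mu,\cD(\cE^\mu))$ be its closure. The \emph{extended Schr\"odinger space} $\cD_e(\cE^\mu)$ consists of the finite $m$-a.e.\ limits $u$ of $\cE^\mu$-Cauchy sequences $\{u_n\}\subset\cD(\cE^\mu)$, and one sets $\cE^\mu(u)=\lim_n\cE^\mu(u_n)$. Such a sequence can be taken in $\cC$, because changes of $\cE^\mu_1$-norm at most $2^{-n}$ affect neither limit. By Lemma \ref{closable}, therefore, $\cE^\mu(u)$ does not depend on the sequence.

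\begin{defi}[\cite{TU}]\label{def}
The form $\cE^\mu$ is \emph{subcritical} if, for some bounded $g\in L^1(E;m)$ with $g>0$ $m$-a.e.,
\begin{equation}\label{sub}
\int_E|u|g\,dm\le\cE^\mu(u)^{1/2},\qquad u\in\cD_e(\cE^\mu).
\end{equation}
It is \emph{critical} if it has a \emph{ground state}, that is, a function $\phi\in\cD_e(\cE^\mu)$ with $\phi>0$ $m$-a.e.\ and $\cE^\mu(\phi)=0$.
\end{defi}

By Fatou's lemma it is enough to check \eqref{sub} on $\cC$. The conditions that $g$ be bounded and integrable are immaterial, since $g$ may always be decreased.

Let $T^\mu_t$ and $G^\mu_\alpha$ be the semigroup and the resolvent of the closure. By lower semi-continuity \eqref{lattice} extends to $\cD(\cE^\mu)$, so these operators preserve positivity (the first Beurling--Deny criterion, \cite[Section 1.3]{Da}). Extend them to non-negative functions by monotone limits and put
\[
\cH^+(\mu)=\{h\mid 0<h<\infty\ \text{ and }\ T^\mu_th\le h\ \ m\text{-a.e., for all }t>0\}.
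\]
For $h\in\cH^+(\mu)$ the operators $u\mapsto h^{-1}T^\mu_t(hu)$ are Markovian. Hence $\cE^{\mu,h}(u)=\cE^\mu(hu)$, with domain $\{u\mid hu\in\cD(\cE^\mu)\}$, is a Dirichlet form on $L^2(E;h^2m)$.

Part (i) of the next lemma follows \cite[Section 3]{S}; compare \cite[Lemma 1.5.3]{FOT}.

\begin{lem}\label{excessive}
{\rm (i)} If $\cE^\mu$ is subcritical, then $\cH^+(\mu)\ne\emptyset$.

{\rm (ii)} Every ground state belongs to $\cH^+(\mu)$.
\end{lem}

\begin{proof}
(i) Take $g$ as in \eqref{sub} and put $h=\int_0^\infty T^\mu_sg\,ds$, so that $T^\mu_th\le h$. From
\[
(g,G^\mu_\alpha g)_m^2\le\cE^\mu(G^\mu_\alpha g)\le(g,G^\mu_\alpha g)_m
\]
we get $\int_E gh\,dm\le1$ as $\alpha\downarrow0$. Thus $h<\infty$ a.e. Moreover $h>0$ a.e., because $h\ge G^\mu_\alpha g\ge0$ and $\alpha G^\mu_\alpha g\to g$ in $L^2$ as $\alpha\to\infty$.

(ii) For a ground state $\phi$ choose $u_n\in\cC$ with $u_n\to\phi$ a.e.\ and $\cE^\mu(u_n)\to0$. By \eqref{lattice} we may take $u_n\ge0$. The spectral theorem and the inequality $(1-e^{-s})^2\le s$ give $\|u_n-T^\mu_tu_n\|_2^2\le t\,\cE^\mu(u_n)\to0$. Hence $T^\mu_tu_n\to\phi$ a.e.\ along a subsequence, and Fatou's lemma for the positive operator $T^\mu_t$ yields $T^\mu_t\phi\le\phi$.
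\end{proof}

\begin{thm}\label{htransform}
The form $\cE^\mu$ is subcritical (resp.\ critical) if and only if $\cE^{\mu,h}$ is transient (resp.\ recurrent) for some $h\in\cH^+(\mu)$. In the subcritical case every $h\in\cH^+(\mu)$ has this property, and in the critical case exactly the ground states have it.
\end{thm}

\begin{proof}
Let $h\in\cH^+(\mu)$. The map $u\mapsto hu$ and its inverse preserve energy and a.e.\ convergence, so they identify $\cD_e(\cE^{\mu,h})$ with $\cD_e(\cE^\mu)$. Under this identification the function $1$ corresponds to $h$, and the transience inequality for $\cE^{\mu,h}$ with weight $g'$ corresponds to \eqref{sub} with weight $g'h$. Thus $\cE^{\mu,h}$ is recurrent if and only if $h$ is a ground state, and it is transient if and only if $\cE^\mu$ is subcritical. Lemma \ref{excessive} supplies the required $h$ in both cases.
\end{proof}

\section{Spectral criterion for subcriticality}

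For a smooth Radon measure $\mu$ let
\[
\lambda(\mu)=\inf\Big\{\cE(u)\ \Big|\ u\in\cC,\ \int_Eu^2d\mu=1\Big\}.
\]

\begin{thm}\label{spectral}
The form $\cE^\mu$ is subcritical whenever $\lambda(\mu)>1$.
\end{thm}

\begin{proof}
With $c=1-1/\lambda(\mu)>0$ we have $\cE^\mu\ge c\,\cE$ on $\cC$. By \eqref{transient}, the inequality \eqref{sub} holds on $\cC$ with $g=\sqrt c\,g_0$.
\end{proof}

\section{Criticality of Hardy-type potentials}

From now on the Hunt process of $\cE$ is strong Feller. Its transition function $p_t$ is then absolutely continuous with respect to $m$, and its resolvent has symmetric densities $R_\alpha(x,y)$, $\alpha$-excessive in each variable, which increase to $R(x,y)$ as $\alpha\downarrow0$ \cite[Lemma 4.2.4]{FOT}. We use the classical energy formula: if $\sigma$ is a positive Radon measure with $\iint R\,d\sigma\,d\sigma<\infty$, then $R\sigma\in\cD_e(\cE)$ and\footnote{For $\alpha>0$ put $e(\alpha)=\iint R_\alpha\,d\sigma\,d\sigma$. By \cite[Sections 2.2 and 4.2]{FOT}, $v_\alpha=R_\alpha\sigma$ is a quasi-continuous element of $\cD(\cE)$, and $\cE_\alpha(v_\alpha,u)=\int u\,d\sigma$ for quasi-continuous $u\in\cD(\cE)$. The passage to $\alpha=0$ is as follows. For $\alpha<\beta$ we have $\cE(v_\alpha-v_\beta)\le e(\alpha)-e(\beta)$. Together with \eqref{transient} this gives $v_\alpha\to R\sigma$ in $\cD_e(\cE)$. Since $\alpha\|v_\alpha\|_2^2\le e(0)$, we obtain $\cE(R\sigma,u)=\int u\,d\sigma$. Finally take $u=v_\beta$ and let $\beta\downarrow0$.}
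\begin{equation}\label{energy}
\cE(R\sigma)=\iint_{E\times E} R\,d\sigma\,d\sigma,\qquad \cE(R\sigma,u)=\int_Eu\,d\sigma\quad(u\in\cC).
\end{equation}

Let $\mu\ne0$ be a smooth Radon measure such that $h=R\mu$ is finite $(m+\mu)$-a.e. The excessive function $h$ is lower semi-continuous and strictly positive.\footnote{Indeed, $h=\sup_{t,k}p_t(h\wedge k)$ is a supremum of continuous functions. The set $\{h=0\}$ is invariant and $\int h\,dm=\int R1\,d\mu>0$, so $h>0$ $m$-a.e.\ by irreducibility. By absolute continuity, $h(x)\ge p_th(x)>0$ for each $x$ and small $t$.} It is therefore bounded away from zero on compact sets, and $\nu=\mu/h$ is a smooth Radon measure. Define
\[
N(dx,dy)=R(x,y)\,\mu(dx)\mu(dy),\qquad \cN(f)=\frac12\iint_{E\times E}(f(x)-f(y))^2\,dN .
\]
The measure $N$ is symmetric, and both of its marginals equal $h\mu$.

\begin{lem}\label{square}
Let $f\ge0$ be a Borel function with $\int_Ef^2h\,d\mu<\infty$. Then $R(f\mu)\in\cD_e(\cE)$, and for every $u\in\cC$
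\begin{equation}\label{id}
\cE^\nu(u)+\int_E(u-fh)^2d\nu=\cE(u-R(f\mu))+\cN(f).
\end{equation}
\end{lem}

\begin{proof}
The Schwarz inequality shows that $f\mu=fh\,\nu$ is a Radon measure and that $\iint f(x)f(y)\,dN\le\int_Ef^2h\,d\mu$. So \eqref{energy} applies to $\sigma=f\mu$, and
\[
\cN(f)=\int_Ef^2h\,d\mu-\iint f(x)f(y)\,dN=\int_Ef^2h\,d\mu-\cE(R(f\mu)).
\]
On expanding the squares, each side of \eqref{id} becomes
\[
\cE(u)-2\int_Euf\,d\mu+\int_Ef^2h\,d\mu.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $\mu$, $h$ and $\nu$ be as above. Suppose that there are increasing Borel sets $K_n$, whose union carries $\mu$, such that
\begin{equation}\label{hyp}
\int_{K_n}h\,d\mu<\infty\ \text{ for each }n,\qquad\sup_nN(K_n\times K_n^c)<\infty .
\end{equation}
Then $(\cE^\nu,\cC)$ is positive semi-definite and closable, and its closure is critical with ground state $h=R\mu$. In particular, this holds for every $\mu\in\cK_H$.
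\end{thm}

\begin{proof}
For $0\le u\in\cC$ the choice $f=u/h$ is allowed in \eqref{id}, since $\int f^2h\,d\mu=\int u^2d\nu$. It gives $\cE^\nu(u)\ge0$. By \eqref{lattice} the same holds for all $u\in\cC$, and Lemma \ref{closable} gives closability.

By \eqref{hyp}, the functions $1_{K_n}(x)-1_{K_n}(y)$ are bounded in $L^2(N)$. They tend to $0$ $N$-a.e., and hence weakly. Mazur's lemma provides finite convex combinations $f_n$ of $\{1_{K_j}\}_{j\ge n}$ with $\cN(f_n)\to0$. Each $f_n$ is allowed in Lemma \ref{square}, and $R(f_n\mu)\to h$ pointwise because $1_{K_n}\le f_n\le1$.

Choose $u_n\in\cC$ with $\cE(u_n-R(f_n\mu))\le4^{-n}$. By \eqref{transient} the series $\sum_n|u_n-R(f_n\mu)|$ is $g_0m$-integrable, so $u_n\to h$ $m$-a.e. By \eqref{id},
\[
0\le\cE^\nu(u_n)\le4^{-n}+\cN(f_n)\longrightarrow0 .
\]
Thus $\{u_n\}$ is $\cE^\nu$-Cauchy, $h\in\cD_e(\cE^\nu)$ and $\cE^\nu(h)=0$.

Finally, a measure $\mu\in\cK_H$ is smooth and Radon and has a locally bounded potential. Hence the compact sets in \eqref{cut} satisfy \eqref{hyp}.
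\end{proof}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main}, $\cE^{\nu,R\mu}$ is a recurrent Dirichlet form, and $1$ is the largest constant $c$ such that $c\int_Eu^2d\nu\le\cE(u)$ for all $u\in\cC$.
\end{cor}

\begin{proof}
Recurrence follows from Theorem \ref{htransform}. We have shown that $\lambda(\nu)\ge1$. If $\lambda(\nu)>1$, then Theorem \ref{spectral} would give \eqref{sub} for $\cE^\nu$, which fails for $u=R\mu$.
\end{proof}

\begin{rem}
The form $\cN$ is the Dirichlet form of the Markov chain with transition kernel $R(x,y)\mu(dy)/h(x)$, which is reversible with respect to $h\mu$. Condition \eqref{cut} says that a sequence of cuts has bounded conductance. It is thus a recurrence test for this chain, of the kind introduced by Nash-Williams \cite{NW}.
\end{rem}

\section{Symmetric $\alpha$-stable process: the critical potential}

Theorem \ref{main} allows $R\mu$ to be locally unbounded. For this reason the example of \cite{TU} can be treated on the whole space, without passing to the part process on $\R^d\setminus\{0\}$.

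\begin{ex}
Let $0<\alpha<2\wedge d$ and let $\cE$ be the form of $(-\Delta)^{\alpha/2}$ on $L^2(\R^d)$, so that $R(x,y)=c_{d,\alpha}|x-y|^{\alpha-d}$. Take $\mu(dx)=|x|^{-(d+\alpha)/2}dx$. The Riesz composition formula \cite[Chapter I, \S1]{La} gives
\[
R\mu(x)=\frac{|x|^{-(d-\alpha)/2}}{\kappa^*},\qquad \nu(dx)=\frac{\kappa^*}{|x|^{\alpha}}\,dx,\qquad
\kappa^*=2^\alpha\,\frac{\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}.
\]
Let $B$ be the unit ball. Then $N(B\times B^c)<\infty$. Indeed, the part where $|x|\ge1/2$ is at most $\int_{1/2\le|x|\le1}R\mu\,d\mu$. On the remaining part $|x-y|\ge|y|/2$, so it is at most a constant times
\[
\mu(B)\int_{B^c}|y|^{-d-(d-\alpha)/2}\,dy<\infty .
\]
The measure $N$ is symmetric and invariant under $(x,y)\mapsto(rx,ry)$. Hence the annuli $K_n=\{1/n\le|x|\le n\}$ satisfy $N(K_n\times K_n^c)\le2N(B\times B^c)$, and \eqref{hyp} holds.

By Theorem \ref{main} and Corollary \ref{cor}, the form $\cE(u)-\kappa^*\int u^2|x|^{-\alpha}dx$ is critical with ground state $|x|^{-(d-\alpha)/2}$, its $h$-transform by this function is recurrent, and $\kappa^*$ is the best constant in the fractional Hardy inequality.
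\end{ex}

\end{document}
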